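# Quasistatic growth of cavities and cracks in the plane without topological restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of globally stable quasistatic evolutions for the Henao–Mora-Corral model of cavitation and fracture in planar finite elasticity. Cracks are arbitrary Borel sets of finite length, there may be infinitely many cavities, and time-dependent Dirichlet conditions are allowed. The previous existence theorem, due to Bresciani and Friedrich, requires finitely many cavities and compact cracks with a bounded number of components. We also extend that theorem within its own formulation. The main tool is a crack transfer performed by a bi-Lipschitz change of variables, which preserves the created surface.

## 1. Introduction

Henao and Mora-Corral [HM1] proved the existence of minimizers of

$$\int_\Omega W(\nabla y)\,dx+\lambda\,\mathcal E(y)+\mathcal H^1(J_y),\qquad\lambda>0,\tag{1.1}$$

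among confined, orientation-preserving, a.e. injective $SBV$ deformations. Their result holds in every dimension. The functional $\mathcal E$ measures, in the deformed configuration, the surface created by cavities and cracks [HM2].

**Previous results on evolutions.** Fracture without a cavitation energy was treated in [DT, FL, DFT], and with non-interpenetration in [DL]. A scalar cohesive model was recently treated in [CF]. Mora-Corral [MC] treated finitely many cavities without cracks.

To my knowledge, the best result for cavities and cracks together is that of Bresciani and Friedrich [BF, Theorem 2.2]. It is planar and has four restrictions:

1. Cracks are compact and have at most $m$ components, with $m$ fixed in advance.
2. There are finitely many cavities.
3. The energy contains only the part of $\mathcal E$ created away from the crack.
4. There are no Dirichlet conditions.

That paper was motivated by the evolution problem for (1.1). It describes a weak formulation for both cracks and cavities as "currently out of reach" [BF, §1.3].

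**New results.**

- **Theorem A** gives quasistatic evolutions for the full energy (1.1) in the plane, in the weak formulation. It has none of the restrictions 1–4.
- **Theorem B** keeps the compact cracks and condition (INV) of [BF]. It contains their theorem as a special case and removes restrictions 2 and 3.

Theorem A uses (1.1) because the cavity terms of [BF] become ineffective once the bound $m$ is dropped. A cavitation point can then be declared a one-point crack, and it pays neither perimeter nor nucleation energy. Accordingly, Theorem A charges created surface wherever it appears, has no nucleation term, and has the crack as its only memory variable. Irreversible nucleation of cavities is retained in Theorem B when $\kappa>0$. Nothing is claimed in higher dimensions.

**Method.** The difficulty is to preserve global stability when time-discrete cracks $K_n$ converge to a crack $K$. If $K_n$ oscillates, the reflection of [FL] and the stretching of [DL, BF] can lengthen the deformed crack faces by a fixed factor. A similar obstruction is discussed in [CF].

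We instead construct homeomorphisms that carry most of $K$ into $K_n$. Their bi-Lipschitz constant is large, but it does not depend on the neighbourhood of $K$ in which they are supported. Their elastic cost is therefore arbitrarily small, and they preserve $\mathcal E$ and injectivity.

The covering argument follows [FL]. The time discretization and the treatment of Dirichlet data follow [DFT, FM, DL]. Our limit crack is a metric analogue of the $\sigma$-limit of [GP]. Replacing a set by a quasiminimizer to gain regularity is an idea familiar from the work of David and Semmes; compare [DS].

## 2. Statements

Throughout, $p>1$, $\Omega\subset\mathbb R^2$ is bounded and open, $X\subset\mathbb R^2$ is compact, $M=\max_X|\xi|$, and $f\in W^{1,1}(0,T;L^1(\Omega;\mathbb R^2))$. We set $\dot f(t)=0$ where $f$ is not differentiable.

A *curve* is a Lipschitz map on a compact interval, and the same symbol denotes its image. We write $A\sqsubset A'$ if $\mathcal H^1(A\setminus A')=0$. The letter $c$ denotes positive constants.

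The stored energy satisfies the hypotheses of [BF]:

- **(W1)** $W=+\infty$ on $\{\det F\le0\}$, and $W$ is $C^1$ on $\{\det F>0\}$.
- **(W2)** $W(F)\ge c|F|^p+\vartheta(\det F)$, where $\vartheta\ge0$, $\vartheta(h)\to\infty$ as $h\to0^+$, and $\vartheta(h)/h\to\infty$ as $h\to\infty$.
- **(W3)** $W(F)=\widehat W(F,\det F)$ with $\widehat W\ge0$ convex on $\mathbb R^{2\times2}\times(0,\infty)$.
- **(W4)** $|F^TDW(F)|\le c(W(F)+1)$.

The function $\widehat W$ is finite, hence continuous, because its domain is the convex hull of $\{(F,\det F):\det F>0\}$.

Let $\mathcal Y$ be the set of a.e. injective maps $y\in SBV(\Omega;\mathbb R^2)$ with values in $X$ such that $\nabla y\in L^p$, $\det\nabla y\in L^1$, $\det\nabla y>0$ a.e., and $\mathcal H^1(J_y)<\infty$. Put $\mathcal W(y)=\int_\Omega W(\nabla y)\,dx$. Following [HM1], define

$$\mathcal E_y(\eta)=\int_\Omega\big[\operatorname{cof}\nabla y:D_x\eta(x,y(x))+\det\nabla y\,\operatorname{div}_\xi\eta(x,y(x))\big]dx,$$

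$$\mathcal E(y;V)=\sup\{\mathcal E_y(\eta):\eta\in C_c^\infty(V\times\mathbb R^2;\mathbb R^2),\ |\eta|\le1\}$$

for open $V\subset\Omega$, and set $\mathcal E(y)=\mathcal E(y;\Omega)$.

If $\mathcal E(y)<\infty$, then $\mathcal E_y(\eta)=\int\eta\cdot\nu_y\,d\sigma_y$ for a finite positive measure $\sigma_y$ on $\Omega\times X$ and a unit vector field $\nu_y$. Let $\tau_y$ be $\nu_y$ rotated by $\pi/2$, and let $\mu_y$ be the projection of $\sigma_y$ onto $\Omega$. Thus $\mu_y(V)=\mathcal E(y;V)$.

### The weak formulation

Fix the following data.

- The *brittle zone* $B$ is either $\mathbb R^2$ or the closure of a bounded Lipschitz domain.
- The *grip* $\Omega_D\subset\Omega\setminus B$ is relatively closed in $\Omega$. As in [DL], it lies outside the brittle zone.
- The field $v\in C_c^\infty(\mathbb R\times\mathbb R^2;\mathbb R^2)$ has a flow $g_{t,s}$, from time $s$ to time $t$, with $g_{t,s}(X)=X$.

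If $v\ne0$, we also assume

- **(W5)** $|DW(F)F^T|\le c(W(F)+1)$.

For frame-indifferent $W$ this follows from (W4), as noted in [BF, §2.2]. The pure Neumann problem is the case $B=\mathbb R^2$, $\Omega_D=\emptyset$, $v=0$.

Set

$$\mathcal I(t,y)=\mathcal W(y)+\lambda\mathcal E(y)-\int_\Omega f(t)\cdot y\,dx,\qquad\mathcal F(t,K,y)=\mathcal I(t,y)+\mathcal H^1(K).$$

Let $y_0$ be the initial deformation. A pair $(K,y)$ is *admissible at time $t$* if $K\subset\Omega\cap B$ is Borel, $y\in\mathcal Y$, $J_y\sqsubset K$, $y=g_{t,0}\circ y_0$ a.e. on $\Omega_D$, and $\mathcal F(t,K,y)<\infty$. It is *stable at time $t$* if, in addition, $\mathcal F(t,K,y)\le\mathcal F(t,\tilde K,\tilde y)$ for every pair admissible at time $t$ with $\tilde K\supset K$.

The power of the loading is

$$\begin{aligned}\mathcal P(t,y)={}&\int_\Omega DW(\nabla y)\nabla y^T:Dv(t,y)\,dx+\lambda\int\tau_y\cdot Dv(t,\xi)\tau_y\,d\sigma_y\\&-\int_\Omega\big(f(t)\cdot v(t,y)+\dot f(t)\cdot y\big)dx .\end{aligned}$$

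**Theorem A.** *Let $\lambda>0$ and let $(K_0,y_0)$ be stable at time $0$. There is an evolution $t\mapsto(K(t),y(t))$ on $[0,T]$, starting from $(K_0,y_0)$, with the following properties.*

1. *$K(s)\subset K(t)$ for $s\le t$.*
2. *$(K(t),y(t))$ is stable at time $t$, for every $t$.*
3. *The function $t\mapsto\mathcal P(t,y(t))$ is integrable, and for every $t$*
$$\mathcal F(t,K(t),y(t))=\mathcal F(0,K_0,y_0)+\int_0^t\mathcal P(s,y(s))\,ds .$$
4. *With respect to $\sqsubset$, $K(t)$ is the smallest Borel set containing $K_0$ and every $J_{y(s)}$ with $s\le t$.*

Cracks and cavities can still be distinguished in this setting, without degree theory.

**Proposition 2.1.** *Let $y\in\mathcal Y$ with $\mathcal E(y)<\infty$. There is a countable union $\Gamma$ of curves such that $\mathcal H^1(\Gamma\triangle J_y)=0$ and $\mu_y$ is purely atomic on $\Omega\setminus\Gamma$.*

### The formulation of Bresciani and Friedrich

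Here $\Omega$ is a Lipschitz domain, $1<p<2$, $m\in\mathbb N$, and $X=\{|\xi|\le M\}$.

A map $y\in W^{1,p}(V;\mathbb R^2)$ with positive Jacobian satisfies *(INV) in $V$* if the following holds [MS]. For every $b\in V$ and a.e. $r<\operatorname{dist}(b,\partial V)$, with $U$ the disc of centre $b$ and radius $r$, the degree $\deg(y,U,y(x))$ is nonzero for a.e. $x\in U$ and zero for a.e. $x\in V\setminus U$.

The class $\mathcal A^m$ of [BF] consists of the triples $(C,K,y)$ such that:

- $C\subset\overline\Omega$ is finite;
- $K\subset\overline\Omega$ is compact, has finite length, and has at most $m$ components;
- $y\in W^{1,p}(\Omega\setminus K;\mathbb R^2)$ satisfies $|y|\le M$, $0<\det\nabla y\in L^1$, (INV) in $\Omega\setminus K$, and $\mathcal E(y;\Omega\setminus K)<\infty$;
- all cavitation points of $y$ in $\Omega\setminus K$ belong to $C$.

For open $V\subset\Omega\setminus K$, the number $\mathcal E(y;V)$ is the sum of the perimeters of the cavities opened in $V$ ([HM3, Theorem 4.6], [BF, Lemma 3.8]). So the last condition is equivalent to

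$$\mathcal E(y;\Omega\setminus(K\cup C))=0.\tag{2.1}$$

These deformations belong to $\mathcal Y$, by [AFP, Proposition 4.4] and [MS, Lemma 3.4].

For $\kappa,\lambda\ge0$, with the convention $0\cdot\infty=0$, put

$$\mathcal G(t,C,K,y)=\mathcal I(t,y)+\mathcal E(y;\Omega\setminus K)+\mathcal H^1(K)+\kappa\,\#C .$$

**When $\kappa=0$, the variable $C$ and the constraint (2.1) are omitted**, so infinitely many cavities are allowed. A state is *stable* if its energy is at most that of every state with $\tilde C\supset C$ and $\tilde K\supset K$.

**Theorem B.** *Let $\kappa,\lambda\ge0$. Every state of finite energy that is stable at time $0$ is the initial value of an evolution $q(t)=(C(t),K(t),y(t))\in\mathcal A^m$ such that $C(t)$ and $K(t)$ are increasing, $q(t)$ is stable at every time, and*
$$\mathcal G(t,q(t))=\mathcal G(0,q(0))-\int_0^t\!\!\int_\Omega\dot f(s)\cdot y(s)\,dx\,ds\qquad\text{for all }t\in[0,T].$$

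The main theorem of [BF] is the case $(\kappa,\lambda)=(1,0)$.

## 3. Standard tools

**(T1) Continua.** Two distinct points of a continuum $S$ of finite length are joined in $S$ by an injective curve of length at most $\mathcal H^1(S)$ [Fa, Lemma 3.12]. If compact sets $S_n$ with at most $m$ components converge to $S$ in the Hausdorff metric, then $S$ has at most $m$ components. Moreover, $\mathcal H^1(S\cap V)\le\liminf\mathcal H^1(S_n\cap V)$ for every open $V$ (Gołąb's theorem, [DT, Corollary 3.3]).

**(T2) Density and covering.** A Borel set of locally finite length has one-dimensional density zero at $\mathcal H^1$-a.e. point outside it [AFP, §2.9]. Suppose a family of closed sets covers each point of a Borel set $Z$ with sets of arbitrarily small positive diameter. Then it has a countable disjoint subfamily that either covers $\mathcal H^1$-almost all of $Z$ or has infinite sum of diameters [Fa, Theorem 1.10].

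**(T3) Currents.** A weak limit of integer rectifiable currents with bounded masses and boundary masses is integer rectifiable. The boundary of an integer rectifiable current is integer rectifiable if it has finite mass [Fe, 4.2.16]. An integral 1-current is a countable sum of oriented curves $[\![c_i]\!]$ whose lengths add up to its mass. Each $c_i$ is closed or has its endpoints in the support of the boundary [Fe, 4.2.25].

**(T4) Bi-Lipschitz extension.** An $L$-bi-Lipschitz map from the boundary of a square into $\mathbb R^2$ extends to an $L'$-bi-Lipschitz map of the closed square, where $L'$ depends only on $L$ ([Tu], [DP, Theorem B]).

**(T5) Ambrosio's theorem.** Suppose $y_n\in SBV$ and $\|y_n\|_\infty+\|\nabla y_n\|_p+\mathcal H^1(J_{y_n})$ is bounded. Then a subsequence converges a.e. to some $y\in SBV$ with $\mathcal H^1(J_y)<\infty$, and $\nabla y_n\rightharpoonup\nabla y$ in $L^p$ [AFP, Theorems 4.7 and 4.8].

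## 4. Deformations of finite energy

For $y\in\mathcal Y$, the graph of $y$ carries an integer rectifiable 2-current in $\Omega\times\mathbb R^2$ [GMS, §3.2.1]:

$$G_y(\omega)=\int_\Omega\langle\omega(x,y(x)),\Xi_y(x)\rangle\,dx,\qquad\Xi_y=(e_1,\partial_1y)\wedge(e_2,\partial_2y).$$

**Lemma 4.1.** *Let $y\in\mathcal Y$ with $\mathcal E(y)<\infty$. Then $\mathbf M(\partial G_y)\le2\mathcal H^1(J_y)+\mathcal E(y)$. For every centre and a.e. radius such that the disc $U$ satisfies $U\Subset\Omega$,*
$$\partial G_y\llcorner(U\times\mathbb R^2)=\sum_i[\![c_i]\!],\qquad\sum_i\operatorname{length}(c_i)\le\mathbf M(\partial G_y).$$
*Each curve $c_i=(\alpha_i,\beta_i)$ lies in $\overline U\times X$ and is closed or has its endpoints in $\partial U\times X$. Moreover,*
$$2\mathcal H^1\llcorner(J_y\cap U)=\sum_i(\alpha_i)_\#(|\dot\alpha_i|\,ds),\qquad\mu_y\llcorner U=\sum_i(\alpha_i)_\#(|\dot\beta_i|\,ds).\tag{4.1}$$
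*In particular, $\alpha_i\sqsubset J_y$.*

*Proof.* Write $\partial G_y=(\Sigma^x,\Sigma^\xi)$ for the $dx$ and $d\xi$ components. Direct computation gives $\partial G_y(\eta_1d\xi_2-\eta_2d\xi_1)=\mathcal E_y(\eta)$. Hence $\Sigma^\xi=\tau_y\sigma_y$.

For a test field $\phi$, the map $x\mapsto\phi(x,y(x))$ is a compactly supported $SBV$ field, so its distributional divergence has integral zero. With $n_y$ the normal to $J_y$, this gives

$$\partial G_y(\phi_1dx_2-\phi_2dx_1)=-\int_{J_y}\big(\phi(x,y^+)-\phi(x,y^-)\big)\cdot n_y\,d\mathcal H^1 .$$

Since $y^+\ne y^-$ on $J_y$, we obtain

$$|\Sigma^x|(A\times\mathbb R^2)=2\mathcal H^1(J_y\cap A)\quad\text{for Borel }A\subset\Omega.\tag{4.2}$$

This proves the mass bound.

By (T3) and slicing, for a.e. radius $\Sigma=\partial G_y\llcorner(U\times\mathbb R^2)$ is a compactly supported integral current with boundary in $\partial U\times X$. Decompose it by (T3). The lengths add up to the mass, so $\dot c_i=|\dot c_i|\,\vec\Sigma(c_i)$ a.e., where $\vec\Sigma$ is the orientation of $\Sigma$. Hence neither component has any cancellation, and (4.1) follows. Finally, $(\alpha_i)_\#(|\dot\alpha_i|\,ds)\ge\mathcal H^1\llcorner\alpha_i$ by the area formula, so $\alpha_i\sqsubset J_y$. ∎

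*Proof of Proposition 2.1.* Cover $\Omega$ by countably many such discs, let $\Gamma$ be the union of the nonconstant $\alpha_i$, and apply (4.1). ∎

The next lemma is essentially contained in [HM1]. We include the short argument by currents, which goes back to [GMS].

**Lemma 4.2.** *Let $y_n\in\mathcal Y$ with $\mathcal W(y_n)+\mathcal E(y_n)+\mathcal H^1(J_{y_n})$ bounded. Along a subsequence, $y_n\to y\in\mathcal Y$ a.e., $\partial G_{y_n}\to\partial G_y$ as currents, and*
$$\int_AW(\nabla y)\le\liminf\int_AW(\nabla y_n),\qquad\mathcal E(y;V)\le\liminf\mathcal E(y_n;V)$$
*for all Borel $A\subset\Omega$ and open $V\subset\Omega$.*

*Proof.* Apply (T5). By (W2) we may also assume $\det\nabla y_n\rightharpoonup h$ in $L^1$. Again by (W2), $\sup_n|\{\det\nabla y_n<\varepsilon\}|\to0$ as $\varepsilon\to0$. Integrating $\det\nabla y_n$ over $\{h=0\}$ therefore shows that $h>0$ a.e.

It follows that $G_{y_n}$ converges to the current $\omega\mapsto\int\langle\omega(x,y(x)),\Xi(x)\rangle\,dx$, where
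$$\Xi=\Xi_y+(h-\det\nabla y)\,e_3\wedge e_4 .$$
By Lemma 4.1 and (T3) this current is rectifiable, so $\Xi$ is a.e. a simple 2-vector. Thus $0=\Xi\wedge\Xi=2(h-\det\nabla y)\,e_1\wedge e_2\wedge e_3\wedge e_4$, and $h=\det\nabla y$.

Hence $G_{y_n}\to G_y$, which also gives the inequality for $\mathcal E$. The inequality for $W$ follows from (W3), Mazur's lemma and Fatou's lemma.

By the area formula, a map with positive Jacobian is a.e. injective if and only if $\int\psi(y)\det\nabla y\,dx\le\int\psi\,d\xi$ for all $0\le\psi\in C_c(\mathbb R^2)$. This inequality passes to the limit. ∎

**Lemma 4.3.** *Let $\Psi$ be an orientation-preserving $L$-bi-Lipschitz homeomorphism of $\mathbb R^2$ with $\Psi^{-1}(\Omega)\subset\Omega$. Let $y\in\mathcal Y$ and $z=y\circ\Psi^{-1}$. Then $z\in\mathcal Y$, $J_z\sqsubset\Psi(J_y)$, and for open $V\subset\Omega$,*
$$\mathcal E(z;V)\le\mathcal E(y;\Psi^{-1}(V)),\qquad\mathcal W(z)=\int_{\Psi^{-1}(\Omega)}W\big(\nabla y\,(D\Psi)^{-1}\big)\det D\Psi\,dx .$$
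*The last integrand is at most $c_L(W(\nabla y)+1)$, where $c_L$ depends only on $L$ and $W$.*

*Proof.* By [AFP, Theorem 3.16], $z\in BV$ and $|Dz|\le L\,\Psi_\#|Dy|$. So the singular part of $Dz$ is concentrated on $\Psi(J_y)$, which has finite length. Hence $z\in SBV$ and $J_z\sqsubset\Psi(J_y)$.

The chain rule and a change of variables give $z\in\mathcal Y$, the formula for $\mathcal W(z)$, and $\mathcal E_z(\eta)=\mathcal E_y(\eta(\Psi(\cdot),\cdot))$. Let $\Psi_k$ be mollifications of $\Psi$. Dominated convergence gives

$$\mathcal E_z(\eta)=\lim_k\mathcal E_y\big(\eta(\Psi_k(\cdot),\cdot)\big).\tag{4.3}$$

If $\eta$ is supported in $V\times\mathbb R^2$, then for large $k$ the fields on the right are test fields supported in $\Psi^{-1}(V)\times\mathbb R^2$. This proves the inequality for $\mathcal E$.

By (W4) and Gronwall's lemma, $W(Fe^N)+1\le e^{c|N|}(W(F)+1)$ for every matrix $N$. By polar decomposition, $(D\Psi)^{-1}=e^{N_1}e^{N_2}$ with $|N_1|$ and $|N_2|$ bounded in terms of $L$. This proves the last claim. ∎

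In particular, if $\Psi$ is the identity outside an open set $O\subset\Omega$, then

$$\mathcal I(t,y\circ\Psi^{-1})\le\mathcal I(t,y)+\int_O\big[c_L(W(\nabla y)+1)+2M|f(t)|\big]dx .\tag{4.4}$$

## 5. Limits of cracks

For a Borel set $K$ of finite length, define

$$d_K(x,z)=\inf\{\mathcal H^1(S\setminus K):S\subset\mathbb R^2\text{ a continuum containing }x\text{ and }z\}.$$

This is a pseudometric. It satisfies $d_K(x,z)\le|x-z|$, and it decreases when $K$ increases. By the Arzelà–Ascoli theorem, every sequence $d_{K_n}$ has a locally uniformly convergent subsequence.

In this section and the next we assume that $K_0$ and $K_n$ are Borel sets with

$$K_0\subset K_n\subset B,\qquad\mathcal H^1(K_n)\le R,\qquad d_{K_n}\to d\ \text{ locally uniformly}.\tag{5.1}$$

Define
$$Z(d)=\{x:\ d(x,z)=0\text{ for some }z\ne x\}.$$
Since $d(x,z)\ge\min\{|x-z|,\operatorname{dist}(x,B)\}$, we have $Z(d)\subset B$.

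Call a curve $\gamma$ *approximable* if it is the uniform limit of curves $\gamma_n$ with $\mathcal H^1(\gamma_n\setminus K_n)\to0$.

**Lemma 5.1.** *The set $Z(d)$ is Borel, and $\mathcal H^1(K_0\cup Z(d))\le\liminf\mathcal H^1(K_n)$. After passing to a subsequence, $\mathcal H^1$-almost all of $Z(d)$ is covered by countably many approximable curves.*

*Proof.* Suppose $d(x,z)=0$ and $x\ne z$. By (T1) there are curves $\gamma_n$ from $x$ to $z$, of length at most $R+1$ for large $n$, with $\mathcal H^1(\gamma_n\setminus K_n)\to0$. Parametrize them on $[0,1]$ with constant speed. A subsequence converges to an approximable curve $\gamma$ from $x$ to $z$, and $d$ vanishes on $\gamma\times\gamma$.

A diagonal argument does this for any countable family of pairs, producing curves $\gamma^i$. Gołąb's theorem, applied to finite unions, gives along the diagonal subsequence

$$\mathcal H^1\Big(V\cap\bigcup_i\gamma^i\Big)\le\liminf\mathcal H^1(V\cap K_n)\le R\quad\text{for every open }V.\tag{5.2}$$

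The equivalence classes of the relation $d=0$ are closed and have diameter at most $R+1$. By (5.2), for each $k$ only finitely many classes have diameter greater than $1/k$. So $Z(d)$ is a countable union of compact classes.

In each such class $Y$ choose a dense sequence $z_0,z_1,\dots$, and construct curves for the pairs $(z_0,z_j)$. The union $Y_k$ of the first $k$ curves is a continuum in $Y$, and $Y_k\to Y$ in the Hausdorff metric. By Gołąb's theorem, $\mathcal H^1(Y)\le\mathcal H^1(\bigcup_kY_k)\le R$. Hence the curves cover almost all of $Y$. This proves the covering statement.

We may begin with a subsequence along which $\mathcal H^1(K_n)$ tends to its lower limit. For compact $E\subset K_0$, (5.2) with $V=\mathbb R^2\setminus E$ gives $\mathcal H^1(E\cup Z(d))\le\liminf\mathcal H^1(K_n)$. Inner regularity finishes the proof. ∎

**Lemma 5.2.** *Assume (5.1), let $y_n\to y$ as in Lemma 4.2, and suppose $J_{y_n}\sqsubset K_n$. Then $J_y\sqsubset Z(d)$.*

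*Proof.* Fix concentric discs $U\Subset U'\Subset\Omega$. Apply Lemma 4.1 to $y_n$ on a disc containing $U'$. Order the curves $c_{n,i}=(\alpha_{n,i},\beta_{n,i})$, $i\ge1$, by decreasing length, adding constant curves if necessary. Their total length is at most some $R'$ independent of $n$, so $\operatorname{length}(c_{n,i})\le R'/i$.

Use constant-speed parametrizations on $[0,1]$. Along a subsequence, $c_{n,i}\to c_i=(\alpha_i,\beta_i)$ uniformly for each $i$, and $\sum_i\operatorname{length}(c_i)\le R'$.

Let $\omega$ be a test 1-form supported in $U\times\mathbb R^2$, and let $k$ satisfy $R'/k<\operatorname{dist}(U,\partial U')$. A non-closed curve $c_{n,i}$ with $i>k$ misses the support of $\omega$. A closed one satisfies $|\int_{c_{n,i}}\omega|\le\operatorname{Lip}(\omega)\operatorname{length}(c_{n,i})^2$. Therefore

$$\Big|\partial G_{y_n}(\omega)-\sum_{i\le k}\int_{c_{n,i}}\omega\Big|\le\operatorname{Lip}(\omega)\frac{R'^2}{k}.$$

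Letting $n\to\infty$ and then $k\to\infty$ gives $\partial G_y=\sum_i[\![c_i]\!]$ in $U\times\mathbb R^2$. By (4.2), the nonconstant $\alpha_i$ cover almost all of $J_y\cap U$.

Since $\alpha_{n,i}\sqsubset J_{y_n}\sqsubset K_n$, the pseudometric $d_{K_n}$ vanishes on $\alpha_{n,i}\times\alpha_{n,i}$. Hence $d$ vanishes on $\alpha_i\times\alpha_i$, and every nonconstant $\alpha_i$ lies in $Z(d)$. ∎

## 6. Bi-Lipschitz transfer of cracks

Let $Q=[-1,1]^2$, with closed upper and lower halves $Q^\pm$. Put $I=[-1,1]\times\{0\}$ and $\Diamond=\{|x_1|+2|x_2|\le1\}$.

We use the following gluing fact. If a convex set is covered by finitely many closed sets, then a continuous map that is $L$-Lipschitz on each of them is $L$-Lipschitz.

**Lemma 6.1.** *For each $\Lambda\ge1$ there is $L_0(\Lambda)$ with the following property. If $S\subset\Diamond$ is a continuum of finite length containing $(\pm1,0)$, then there is an $L_0$-bi-Lipschitz homeomorphism $\Theta$ of $Q$, equal to the identity on $\partial Q$, such that*
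$$\mathcal H^1(\Theta(I)\setminus S)\le\mathcal H^1(S)/\Lambda .$$
*If $S\subset Q^+$, then also $\Theta(Q^+)\subset Q^+$.*

*Proof.* Let $w=1$ on $S$ and $w=\Lambda$ elsewhere. Minimize $\int w(\zeta)|\dot\zeta|$ among curves $\zeta$ from $(-1,0)$ to $(1,0)$ in the convex hull of $S$.

The weight $w$ is an increasing limit of positive continuous functions. So the weighted length is lower semicontinuous under uniform convergence of equi-Lipschitz curves, and a minimizer $\zeta$ exists. Parametrize it on $[-1,1]$ with constant speed $\ell\ge1$.

Comparison with a curve in $S$ given by (T1) yields $\Lambda\,\mathcal H^1(\zeta\setminus S)\le\mathcal H^1(S)$. Replacing a subarc by its chord yields $\ell|s-s'|\le\Lambda|\zeta(s)-\zeta(s')|$. In particular $\ell\le\Lambda$, and

$$\Lambda^{-1}|s-s'|\le|\zeta(s)-\zeta(s')|\le\Lambda|s-s'|.\tag{6.1}$$

Define $\Theta$ as the identity on $\partial Q$ and by $\Theta(s,0)=\zeta(s)$ on $I$. For $q\in\partial Q$ let $e$ be an endpoint of $I$ nearest to $q$. For every $u\in\Diamond$,

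$$|q-u|\le|q-e|+|u-e|\le8|q-u|.\tag{6.2}$$

Indeed, if $q$ is on a horizontal side, then $|q-u|\ge\frac12$ and the middle term is at most $4$. If $q$ is on a vertical side, then $|u-e|\le2|q-u|$.

Apply (6.2) to $u=(s,0)$ and to $u=\zeta(s)$. Together with (6.1), this shows that $\Theta$ is $8\Lambda$-bi-Lipschitz on $\partial Q\cup I$.

By (T4), $\Theta|_{\partial Q^\pm}$ extends to an $L_0(\Lambda)$-bi-Lipschitz map of $Q^\pm$. Its image is the closed Jordan domain bounded by $\Theta(\partial Q^\pm)$. Since $\zeta$ is a crosscut of $Q$, these two domains cover $Q$ and meet exactly in $\zeta$. The two extensions thus form a homeomorphism of $Q$. It is $L_0$-bi-Lipschitz by the gluing fact, applied to $\Theta$ and to $\Theta^{-1}$.

If $S\subset Q^+$, then $\Theta(\partial Q^+)$ lies in the convex set $Q^+$, and so does the domain it bounds. ∎

**Proposition 6.2 (transfer).** *Assume (5.1) and pass to the subsequence of Lemma 5.1. For every $\varepsilon>0$ there is $L=L(\varepsilon,R,B)$ with the following property.*

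*Let $Z\subset Z(d)$ be Borel, let $O\supset Z$ be open, and let $A$ be a Borel set of finite length. Then there are a compact set $O'\subset O$ and, for all large $n$, orientation-preserving $L$-bi-Lipschitz homeomorphisms $\Psi_n$ of $\mathbb R^2$ such that $\Psi_n=\mathrm{id}$ outside $O'$, $|\Psi_n-\mathrm{id}|\le\varepsilon$, $\Psi_n(B)\subset B$, and*
$$\mathcal H^1(\Psi_n(A)\setminus K_n)\le\mathcal H^1\big(A\setminus(K_0\cup Z)\big)+\varepsilon .$$

The essential point is that $L$ does not depend on $O$.

*Proof.* **Charts and constants.** By Lemma 5.1, $Z$ is rectifiable. So almost all of $Z\setminus\partial B$ is covered by countably many rotated graphs of 1-Lipschitz functions. At points of $Z\cap\partial B$ we use instead one of finitely many Lipschitz graphs that describe $B$ locally as a supergraph.

If $\Gamma$ is one of these graphs, with defining function $h:\mathbb R\to\mathbb R$, let $\chi$ be the shear $(s,u)\mapsto(s,u+h(s))$ followed by the corresponding rigid motion. Then $\chi(\mathbb R\times\{0\})=\Gamma$. All these maps are $H$-bi-Lipschitz for some $H=H(B)\ge1$.

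Put $\Lambda=1+2H^2R/\varepsilon$ and $L=H^2L_0(\Lambda)$. Then choose $\delta\in(0,1)$ with $\delta+(10H+L)\delta R\le\varepsilon/2$.

**Good cells.** For $x\in Z$ lying on its assigned graph $\Gamma$, translate the variable $s$ so that $\chi(0)=x$. We claim that for a.e. such $x$ and all sufficiently small $r$, the cell $Q_{x,r}=\chi(rQ)$ has the following properties.

- **(a)** It lies in $O$ and has diameter at most $\varepsilon$. It lies in $B$ if $x\notin\partial B$, and it meets $B$ exactly in $\chi(rQ^+)$ if $x\in\partial B$.
- **(b)** $\mathcal H^1(Z\cap Q_{x,r})\ge r$ and $\mathcal H^1\big((A\cap Q_{x,r})\setminus\chi(rI)\big)\le\delta r$.
- **(c)** For all large $n$ there is a continuum $S_n\subset r\Diamond$ containing $(\pm r,0)$ with $\mathcal H^1(S_n\setminus\chi^{-1}(K_n))\le5\delta r$. If $x\in\partial B$, then also $S_n\subset rQ^+$.

Property (a) is clear. For (b), the sets $\Gamma\setminus Z$ and $A\setminus\Gamma$ have density zero at a.e. point of $Z\cap\Gamma$, by (T2). Moreover, $\Gamma\cap Q_{x,r}=\chi(rI)$ has length at least $2r$.

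For (c), a.e. $x\in Z\cap\Gamma$ has the form $\gamma(s_0)$, where $\gamma$ is approximable, $s_0$ is an interior parameter, and $(\chi^{-1}\circ\gamma)'(s_0)=(a,0)$ with $a\ne0$. Indeed, the second component of $\chi^{-1}\circ\gamma$ has zero derivative a.e. on its zero set. Also, a curve maps null sets, and the set where its derivative vanishes, to $\mathcal H^1$-null sets.

Let $\gamma_n\to\gamma$ be the approximating curves. For small $r$, and then for large $n$,

$$\big|\chi^{-1}(\gamma_n(s))-(a(s-s_0),0)\big|\le\delta r/3\qquad\text{whenever }|a(s-s_0)|\le(1-\delta)r .$$

This piece of $\chi^{-1}\circ\gamma_n$ lies in $r\Diamond$. Join its ends to $(\pm r,0)$ by segments, each of length at most $2\delta r$. Since $\mathcal H^1(\gamma_n\setminus K_n)\to0$, the resulting continuum $S_n$ satisfies the estimate in (c) for large $n$.

If $x\in\partial B$, replace $S_n$ by its image under $(s,u)\mapsto(s,|u|)$. This map is 1-Lipschitz, and it fixes $\chi^{-1}(K_n)\cap rQ$ because $K_n\subset B$. So the estimate persists, and (c) is proved.

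**Construction.** By (b), every disjoint family of good cells satisfies $\sum r_j\le\mathcal H^1(Z)\le R$, so its diameters are summable. By (T2), there are finitely many disjoint good cells $Q_j=\chi_j(r_jQ)$ whose union $O'$ satisfies $\mathcal H^1(Z\setminus O')\le\delta$.

For large $n$, apply Lemma 6.1, rescaled, to the continuum given by (c) in the $j$-th cell. Call the resulting map $\Theta_{n,j}$. Define
$$\Psi_n=\chi_j\circ\Theta_{n,j}\circ\chi_j^{-1}\ \text{ on }Q_j,\qquad\Psi_n=\mathrm{id}\ \text{ elsewhere}.$$
By the gluing fact, $\Psi_n$ is $L$-bi-Lipschitz. It preserves orientation because it is the identity outside a compact set. The properties $|\Psi_n-\mathrm{id}|\le\varepsilon$ and $\Psi_n(B)\subset B$ follow from (a) and Lemma 6.1.

**Length estimate.** The continuum in the $j$-th cell has length at most $H\mathcal H^1(K_n\cap Q_j)+5\delta r_j$. Hence

$$\mathcal H^1\big(\Theta_{n,j}(r_jI)\setminus\chi_j^{-1}(K_n)\big)\le\frac H\Lambda\,\mathcal H^1(K_n\cap Q_j)+10\delta r_j .$$

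Together with (b), this gives

$$\mathcal H^1\big(\Psi_n(A\cap Q_j)\setminus K_n\big)\le\frac{H^2}\Lambda\,\mathcal H^1(K_n\cap Q_j)+(10H+L)\delta r_j .$$

Outside $O'$, the set $\Psi_n(A)\setminus K_n$ is contained in $(A\setminus(K_0\cup Z))\cup(Z\setminus O')$. Summing over the disjoint cells, the total error is at most $H^2R/\Lambda+(10H+L)\delta R+\delta\le\varepsilon$. ∎

## 7. Proof of Theorem A

**Step 1: transport by the flow.** Let $(K,y)$ be admissible at time $s$, and put $y^t=g_{t,s}\circ y$. The current $G_{y^t}$ is the push-forward of $G_y$ under $\mathrm{id}\times g_{t,s}$. Therefore

$$\mathcal W(y^t)=\int_\Omega W(Dg_{t,s}(y)\nabla y)\,dx,\qquad\mathcal E(y^t)=\int|Dg_{t,s}(\xi)\tau_y|\,d\sigma_y .\tag{7.1}$$

By (W5) and Gronwall's lemma, the first integrand and its $t$-derivative are bounded by $c(W(\nabla y)+1)$. If $v=0$, this is trivial.

So $(K,y^t)$ is admissible at time $t$, and both expressions in (7.1) are $C^1$ in $t$. The function $t\mapsto\mathcal F(t,K,y^t)$ is absolutely continuous. By the composition law of the flow, its derivative is $\mathcal P(t,y^t)$ wherever $f$ is differentiable.

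Put $c_0=1+M\max_t\|f(t)\|_1$. Then $|\mathcal P|\le b(t)(\mathcal F+c_0)$ with $b(t)=c(1+\|\dot f(t)\|_1)\in L^1(0,T)$. By Gronwall's lemma,

$$\mathcal F(t,K,y^t)+c_0\le\big(\mathcal F(s,K,y)+c_0\big)\exp\Big|\int_s^tb\Big|.\tag{7.2}$$

**Step 2: time discretization.** Let $t_i=iT/n$ and $(K_0^n,y_0^n)=(K_0,y_0)$. Let $(K_i^n,y_i^n)$ minimize $\mathcal F(t_i,\cdot,\cdot)$ among pairs admissible at time $t_i$ with $K\supset K_{i-1}^n$.

This class is nonempty by Step 1. To obtain a minimizer, apply Lemmas 4.2, 5.1 and 5.2 to a minimizing sequence, with $K_{i-1}^n$ in the role of $K_0$. The minimizing crack is $K_{i-1}^n\cup(Z(d)\cap\Omega)$.

For $t\in[t_i,t_{i+1})\cap[0,T]$, set $K_n(t)=K_i^n$ and $y_n(t)=g_{t,t_i}\circ y_i^n$. Put
$$e_n(t)=\mathcal F(t,K_n(t),y_n(t)),\qquad\theta_n(t)=\mathcal P(t,y_n(t)),\qquad e_0=\mathcal F(0,K_0,y_0).$$
Between grid points $e_n$ is absolutely continuous with derivative $\theta_n$. At grid points it can only jump downwards. By (7.2), the $e_n$ are uniformly bounded, $|\theta_n|\le cb$, and

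$$e_n(t)\le e_0+\int_0^t\theta_n .\tag{7.3}$$

Each $(K_i^n,y_i^n)$ is stable at time $t_i$. Using (7.2) twice, we find numbers $\omega_n\to0$ such that

$$e_n(t)+c_0\le(1+\omega_n)\big(\mathcal F(t,\tilde K,\tilde y)+c_0\big)\tag{7.4}$$

whenever $(\tilde K,\tilde y)$ is admissible at time $t$ and $\tilde K\supset K_n(t)$.

**Step 3: the limit.** The functions $d_{K_n(t)}(x,z)$ are nonincreasing in $t$ and equi-Lipschitz in $(x,z)$. Apply Helly's theorem at rational pairs $(x,z)$. Along one subsequence, $d_{K_n(t)}\to d_t$ locally uniformly for every $t$.

Set $(K(0),y(0))=(K_0,y_0)$, and for $t>0$ set
$$K(t)=K_0\cup(Z(d_t)\cap\Omega).$$
Since $d_t$ is nonincreasing in $t$, assertion 1 holds.

Let $\theta=\limsup_n\theta_n\in L^1(0,T)$. For fixed $t>0$, choose a further subsequence along which $\theta_n(t)\to\theta(t)$, the covering statement of Lemma 5.1 holds, and $y_n(t)\to y(t)$ as in Lemma 4.2. By Lemma 5.2, $(K(t),y(t))$ is admissible at time $t$. Lower semicontinuity, (7.3) and Fatou's lemma give

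$$\mathcal F(t,K(t),y(t))\le e_0+\int_0^t\theta .\tag{7.5}$$

Steps 4 and 5 use this $t$-dependent subsequence.

**Step 4: stability.** Let $(\tilde K,\tilde y)$ be any pair admissible at time $t$, and let $\varepsilon>0$. Take $L$ from Proposition 6.2.

The set $Z=Z(d_t)\cap\Omega$ has area zero and lies in the open set $\Omega\setminus\Omega_D$. So we can choose an open set $O$ with $Z\subset O\subset\Omega\setminus\Omega_D$ for which the integral in (4.4), computed for $\tilde y$, is at most $\varepsilon$.

Apply Proposition 6.2 with $A=\tilde K$, and set
$$\tilde K_n=K_n(t)\cup\Psi_n(\tilde K),\qquad\tilde y_n=\tilde y\circ\Psi_n^{-1}.$$
By Lemma 4.3 these pairs are admissible at time $t$. They satisfy
$$\mathcal F(t,\tilde K_n,\tilde y_n)\le\mathcal I(t,\tilde y)+\mathcal H^1(K_n(t))+\mathcal H^1(\tilde K\setminus K(t))+2\varepsilon .$$
Insert this in (7.4) and cancel $\mathcal H^1(K_n(t))$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives

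$$\mathcal I(t,y(t))\le\liminf\mathcal I(t,y_n(t))\le\limsup\mathcal I(t,y_n(t))\le\mathcal I(t,\tilde y)+\mathcal H^1(\tilde K\setminus K(t)).\tag{7.6}$$

This proves assertion 2. Taking $(\tilde K,\tilde y)=(K(t),y(t))$ also shows that $\mathcal I(t,y_n(t))\to\mathcal I(t,y(t))$.

**Step 5: convergence of the power.** We show that $\theta(t)=\mathcal P(t,y(t))$ for $t\in(0,T)$, by an argument of [FM]. Write $y_n=y_n(t)$ and $y=y(t)$. The terms of $\mathcal P$ containing $f$ and $\dot f$ converge by dominated convergence. This settles the case $v=0$.

In general, Step 4 and Lemma 4.2 give $\mathcal W(y_n)\to\mathcal W(y)$. Lower semicontinuity on a Borel set $A$ and on its complement then gives $\int_AW(\nabla y_n)\to\int_AW(\nabla y)$. By the Vitali–Hahn–Saks theorem, the functions $W(\nabla y_n)$ are equi-integrable.

Put $\varphi_n(h)=(\mathcal W+\lambda\mathcal E)(g_{t+h,t}\circ y_n)$, and define $\varphi$ in the same way from $y$. The derivatives $\varphi_n'$ are equicontinuous near $0$, as we see from (7.1):

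- The surface integrand is smooth in $(h,\xi,\tau)$, and the measures $\sigma_{y_n}$ have bounded mass.
- The $h$-derivative of the bulk integrand is uniformly continuous when $\nabla y_n$ ranges in $\{W\le k\}$, a compact subset of $\{\det F>0\}$.
- The set $\{W(\nabla y_n)>k\}$ contributes uniformly little for large $k$, by equi-integrability.

We have $\varphi_n(0)\to\varphi(0)$, and $\liminf\varphi_n(h)\ge\varphi(h)$ by Lemma 4.2. If $\rho$ is a common modulus of continuity of the $\varphi_n'$, then for small $h>0$

$$\frac{\varphi(h)-\varphi(0)}h-\rho(h)\le\liminf\varphi_n'(0)\le\limsup\varphi_n'(0)\le\frac{\varphi(0)-\varphi(-h)}h+\rho(h).$$

Hence $\varphi_n'(0)\to\varphi'(0)$, which proves the claim.

**Step 6: energy balance.** Let $K^*(t)\subset K(t)$ be the $\mathcal H^1$-essential union of $K_0$ and the sets $J_{y(s)}$, $s\le t$. Put
$$e(t)=\mathcal I(t,y(t))+\mathcal H^1(K^*(t)).$$
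This function is bounded and $e(0)=e_0$.

For $s<t$, apply (7.6) at time $s$ to the pair $(K^*(t),g_{s,t}\circ y(t))$. If $s=0$, use the initial stability instead. Since $\mathcal H^1(K^*(t)\setminus K(s))\le\mathcal H^1(K^*(t))-\mathcal H^1(K^*(s))$, we obtain

$$e(t)-e(s)\ge\mathcal I(t,y(t))-\mathcal I(s,g_{s,t}\circ y(t))\ge-c\int_s^tb .$$

So $e+c\int_0^{\cdot}b$ is nondecreasing. Consequently $e$ is differentiable a.e. and $e(t)-e_0\ge\int_0^te'$.

Divide the first inequality by $t-s$ and let $s\uparrow t$. By Steps 1 and 5, $e'(t)\ge\mathcal P(t,y(t))=\theta(t)$ for a.e. $t$. With (7.5), this gives

$$e_0+\int_0^t\theta\le e(t)\le\mathcal F(t,K(t),y(t))\le e_0+\int_0^t\theta .$$

All these inequalities are therefore equalities. This proves assertions 3 and 4. ∎

## 8. Proof of Theorem B

We first show that bi-Lipschitz changes of variables preserve (INV).

**Lemma 8.1.** *In Lemma 4.3, suppose that $y\in W^{1,p}(V;\mathbb R^2)$ satisfies (INV) in an open set $V\subset\Omega$, and that $\mathcal E(y;V)<\infty$. Then $z=y\circ\Psi^{-1}$ satisfies (INV) in every open set $V'\subset\Omega\cap\Psi(V)$.*

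*Proof.* Consider first any $y\in\mathcal Y$ that is Sobolev in $V$ and has $\mathcal E(y;V)<\infty$. Apply Lemma 4.1 in $V$. By (4.1) every $\alpha_i$ is constant, and every nonconstant $c_i$ lies over a point of $U$, so it is closed.

The winding number of $\beta_i$ has $L^1$ norm at most $\operatorname{length}(\beta_i)^2$. Green's formula and a partition of unity therefore give

$$\mathcal E_y(\eta)=-\sum_{a\in V}\int n_a(\xi)\operatorname{div}_\xi\eta(a,\xi)\,d\xi\qquad\text{for }\eta\in C_c^\infty(V\times\mathbb R^2;\mathbb R^2).\tag{8.1}$$

The functions $n_a\in L^1(\mathbb R^2)$ are supported in $\{|\xi|\le M\}$ and are uniquely determined. The sum $\sum_a\|n_a\|_1$ is finite over compact subsets of $V$.

Restrict $y$ to a set of full measure on which it is injective and approximately differentiable with positive Jacobian. There, $y$ and its inverse preserve null sets.

Let $U_r\Subset V$ be the discs centred at a point $b$. For a.e. $r$ and every smooth field $g$, Green's formula for the closed curve $y|_{\partial U_r}$ reads
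$$\int_{\partial U_r}g(y)\cdot(\operatorname{cof}\nabla y)\frac{x-b}{r}\,d\mathcal H^1=\int\deg(y,U_r,\xi)\operatorname{div}g\,d\xi .$$
Test (8.1) with $\eta=\phi(|x-b|)g(\xi)$. Since $y$ is bounded, $g$ need not have compact support, so $\operatorname{div}g$ can be any test function. Using the area formula, we get for a.e. $r$

$$\deg(y,U_r,\cdot)=\mathbf 1_{y(U_r)}+\sum_{a\in U_r}n_a\quad\text{a.e. in }\mathbb R^2.\tag{8.2}$$

It follows that (INV) holds in $V$ if and only if every $n_a$ vanishes a.e. on $y(V)$. The "if" part is immediate from (8.2). Conversely, under (INV) the left side of (8.2) vanishes a.e. on $y(V\setminus U_r)$. As $r\to0$, the right side tends to $n_b$ in $L^1$. Hence $n_b=0$ a.e. on $y(V)$.

By (4.3), the function attached to $z$ at $a\in V'$ is $n_{\Psi^{-1}(a)}$. Also $z(V')\subset y(V)$ up to a null set. So the criterion passes from $y$ to $z$. ∎

Put $\mathcal R(t,K,y)=\mathcal I(t,y)+\mathcal E(y;\Omega\setminus K)$. If $\kappa=0$, all references to the sets $C$ below are to be omitted. The empty set is regarded as isolated in the Hausdorff metric.

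**Lemma 8.2.** *Let $C_n,K_n$ be as in the definition of $\mathcal A^m$, with $\sup_n\mathcal H^1(K_n)<\infty$, and suppose $C_n\to C$ and $K_n\to K$ in the Hausdorff metric. Let $(\tilde C,\tilde K,\tilde y)\in\mathcal A^m$ have finite energy, with $\tilde C\supset C$ and $\tilde K\supset K$. Fix $t$ and $\varepsilon>0$.*

*Then along a subsequence there are $(\tilde C_n,\tilde K_n,\tilde y_n)\in\mathcal A^m$ with $\tilde C_n\supset C_n$ and $\tilde K_n\supset K_n$ such that*
$$\#(\tilde C_n\setminus C_n)\le\#(\tilde C\setminus C),\qquad\mathcal H^1(\tilde K_n\setminus K_n)\le\mathcal H^1(\tilde K\setminus K)+c_\Omega\,\varepsilon,$$
$$\mathcal R(t,\tilde K_n,\tilde y_n)\le\mathcal R(t,\tilde K,\tilde y)+3\varepsilon .$$

*Proof.* **Step 1: removing the old crack on $\partial\Omega$.** Choose an open neighbourhood $N$ of $\partial\Omega$ with $\mathcal H^1(\tilde K\cap\Omega\cap N)\le\varepsilon$. Choose it disjoint from $\tilde C\cap\Omega$ and from the components of $\tilde K$ contained in $\Omega$.

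Since $\Omega$ is Lipschitz, there is a smooth vector field supported in $N$ that points uniformly transversally into $\Omega$ along $\partial\Omega$. Its flow $\phi_s$ satisfies $\phi_s(\overline\Omega)\subset\Omega$ for $s>0$. For some $s_0>0$, the map $(x,s)\mapsto\phi_s(x)$ is bi-Lipschitz on $\partial\Omega\times[0,s_0]$.

Let $E_s=\tilde K\cap\phi_s(\partial\Omega)$. The coarea inequality gives $\int_0^{s_0}\#E_s\,ds<\infty$. Hence $s\,\#E_s\to0$ along some sequence $s\to0$. For a small $s$ in this sequence, define

$$A_0=\tilde K\cap\phi_s(\overline\Omega),\qquad A_1=\phi_{-s}(A_0)\cup\bigcup_{0\le r\le s}\phi_{-r}(E_s).$$

The components of $\tilde K$ are arcwise connected. So each component of $A_0$ either meets the finite set $E_s$ or is a component of $\tilde K$ fixed by the flow. Thus $A_0$ and $A_1$ have finitely many components, and every component of $A_1$ meets $A_0$. For $s$ small,
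$$\mathcal H^1(A_1\setminus A_0)\le2\varepsilon+cs\,\#E_s\le3\varepsilon .$$

Suppose a component of $\tilde K$ contains several components of $K\cup A_0$. Then some arc in $\tilde K$ joins two of them and meets $K\cup A_0$ only at its endpoints. Add this arc and repeat. We obtain a finite union of arcs $A_2\subset\tilde K$ such that $A_2\cap K$ is finite and $K\cup A_0\cup A_2$ has at most $m$ components.

The compact set $A=A_0\cup A_1\cup A_2\subset\overline\Omega$ has finitely many components, say $k$. The set $K\cup A$ has at most $m$ components. Since $A_0\subset\Omega$,

$$\mathcal H^1\big(A\setminus(K\cap\Omega)\big)\le\mathcal H^1(\tilde K\setminus K)+3\varepsilon .\tag{8.3}$$

Put $y'=\tilde y\circ\phi_s$. Since $\phi_s\to\mathrm{id}$ in $C^1$, Lemma 4.3 and dominated convergence give $\mathcal I(t,y')\le\mathcal I(t,\tilde y)+\varepsilon$ for $s$ small.

We have $\phi_s(\Omega\setminus A)\subset\Omega\setminus\tilde K$, and $\phi_s$ fixes $\tilde C\cap\Omega$. By Lemmas 4.3 and 8.1, $y'$ is Sobolev and satisfies (INV) in $\Omega\setminus A$. Moreover,

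$$\mathcal E(y';\Omega\setminus A)\le\mathcal E(\tilde y;\Omega\setminus\tilde K),\qquad\mathcal E\big(y';\Omega\setminus(A\cup\tilde C)\big)=0\quad\text{if }\kappa>0 .$$

**Step 2: transfer.** Pass to a subsequence along which $d_{K_n}\to d$ and each of the at most $m$ components of $K_n$ converges. The pseudometric $d$ vanishes on each limit continuum, so $K\setminus Z(d)$ is finite.

Apply Proposition 6.2 to $A$, with $B=\mathbb R^2$, $K_0=\emptyset$, $Z=(K\cap Z(d)\cap\Omega)\setminus\tilde C$, and tolerance $\varepsilon'=\varepsilon/(m+k)$. Choose $O\subset\Omega\setminus\tilde C$ so that the integral in (4.4), computed for $y'$, is at most $\varepsilon$.

We move the cavitation points as in [MC]. For each $a\in(C\cap\Omega)\setminus A$ choose $a_n\in C_n$ with $a_n\to a$. Around these points $a$ take disjoint closed discs in $\Omega\setminus(A\cup O')$ containing no other point of $\tilde C$. On the disc around $a$, redefine
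$$\Psi_n(x)=x+\rho_a(x)(a_n-a),$$
where $\rho_a$ is a fixed smooth function supported in the interior of the disc, with $\rho_a(a)=1$.

This does not change $\Psi_n(A)$. On the discs $\Psi_n\to\mathrm{id}$ in $C^1$, so the additional energy tends to zero.

Set $\tilde y_n=y'\circ\Psi_n^{-1}$, $\tilde C_n=C_n\cup(\tilde C\setminus C)$, and $H_n=K_n\cup\Psi_n(A)$. Note that $\Psi_n$ maps $(\tilde C\cap\Omega)\setminus A$ into $\tilde C_n$. By Lemmas 4.3 and 8.1, $(\tilde C_n,H_n,\tilde y_n)$ satisfies all conditions defining $\mathcal A^m$, except possibly the bound on the number of components. For large $n$, (4.4) and (8.3) give

$$\mathcal R(t,H_n,\tilde y_n)\le\mathcal R(t,\tilde K,\tilde y)+3\varepsilon,\qquad\mathcal H^1(H_n\setminus K_n)\le\mathcal H^1(\tilde K\setminus K)+4\varepsilon .$$

**Step 3: reconnecting.** The set $H_n$ has at most $m+k$ components. For large $n$ its Hausdorff distance from $K\cup A$ is less than $2\varepsilon'$.

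Call two components of $H_n$ adjacent if their distance is less than $4\varepsilon'$, and group the components into the connected clusters of this graph. The open $2\varepsilon'$-neighbourhoods of distinct clusters are disjoint. They cover $K\cup A$, and each meets $K\cup A$. So there are at most $m$ clusters.

Since $\Omega$ is a Lipschitz domain, adjacent components can be joined in $\overline\Omega$ by a curve of length at most $c\,\varepsilon'$, with $c$ depending only on $\Omega$. Adding at most $m+k$ such curves gives a set $\tilde K_n$ with at most $m$ components. The added length is at most $c\,\varepsilon$. Enlarging the crack preserves the other admissibility conditions and does not increase $\mathcal R$. ∎

*Proof of Theorem B.* **Compactness.** Let $(C_n,K_n,y_n)\in\mathcal A^m$ have bounded energy. By Blaschke's theorem, a subsequence satisfies $C_n\to C$ and $K_n\to K$. Then $\#C\le\liminf\#C_n$. By (T1), $K$ has at most $m$ components and $\mathcal H^1(K)\le\liminf\mathcal H^1(K_n)$.

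Every open $V\Subset\Omega\setminus K$ misses $K_n$ for large $n$. Apply Lemma 4.2 on an exhaustion by such sets, and also on $\Omega$ if $\lambda>0$. We obtain an a.e. limit $y\in W^{1,p}(\Omega\setminus K;\mathbb R^2)$ with $\mathcal R(t,K,y)\le\liminf\mathcal R(t,K_n,y_n)$.

Condition (INV) is preserved under Hausdorff convergence of the cracks and weak convergence of the deformations and their gradients [BF, Lemma 3.6]. Condition (2.1) follows from the lower semicontinuity of $\mathcal E(\cdot\,;V)$ for $V\Subset\Omega\setminus(K\cup C)$. Thus $(C,K,y)\in\mathcal A^m$.

**The evolution.** The incremental problems therefore have minimizers. Step 2 of §7 applies with $v=0$ and with $\mathcal G$ in place of $\mathcal F$. It yields (7.3) and (7.4), where now $\theta_n(t)=-\int\dot f(t)\cdot y_n(t)\,dx$ and competitors also satisfy $\tilde C\supset C_n(t)$.

By Helly's theorem for increasing compact-set-valued maps [DT, Theorem 6.3], along one subsequence $C_n(t)\to C(t)$ and $K_n(t)\to K(t)$ for all $t$. The limits are increasing in $t$.

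Choose $y(t)$ along a $t$-dependent subsequence realizing $\theta(t)=\limsup\theta_n(t)$. Dominated convergence gives $\theta(t)=-\int\dot f(t)\cdot y(t)\,dx$. As in (7.5), the function $e(t)=\mathcal G(t,q(t))$ satisfies $e(t)\le e(0)+\int_0^t\theta$.

Insert the competitors of Lemma 8.2 in (7.4) and cancel $\mathcal H^1(K_n(t))+\kappa\#C_n(t)$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves that $q(t)$ is stable.

Finally, for $s<t$, test the stability of $q(s)$ with $q(t)$. This gives
$$e(t)-e(s)\ge-\int_\Omega(f(t)-f(s))\cdot y(t)\,dx\ge-M\int_s^t\|\dot f\|_1 .$$
As in Step 6 of §7, $e$ is differentiable a.e., $e'\ge\theta$, and $e(t)\ge e(0)+\int_0^t\theta$. The energy balance follows. ∎
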